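\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\hP}{\widehat{\mathbf{Pr}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
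\newcommand{\bg}{\bar\gamma}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\herr}{\widehat{\mathrm{err}}}
\newcommand{\opt}{\mathrm{OPT}}

\title{The Optimal Exponent for Testably Learning\\ General Massart Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent of the dimension $d$ in the complexity of testably
learning general halfspaces with Massart noise and Gaussian marginals. For noise
rate $\eta=(1-\beta)/2$, bias $\gamma$ and excess error $\eps$, let
\[
k=\frac{\log\big(e+\eta\min\{1/\gamma,\beta/\eps\}\big)}{\max\{\beta,\eps\}^2}.
\]
We give a tester-learner with complexity $d^{O(k)}\poly(1/\eps)$ that certifies
its output against all halfspaces. We also prove a Statistical Query lower bound
of $d^{\Omega(k)}$, so the two exponents agree up to a universal constant,
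jointly in $\eta$, $\gamma$ and $\eps$. The best previous exponent, due to
Diakonikolas, Iakovidis, Kane and Liu, was
$\widetilde O(\beta^{-2})\log^3(1/\max\{\gamma,\eps\})$. We also confirm their
conjecture on multiplicative sandwiching: the optimal degree for threshold $t$
and relative error $\alpha$ is $\Theta((1+|t|)^2/\alpha^2)$.
\end{abstract}

\section{Introduction}

This paper is about the cost of learning a halfspace from data with Massart
noise when the learner must also certify that its answer is nearly optimal. We
first recall the model and what is known about it.

\paragraph{Halfspaces with Massart Noise}
A \emph{halfspace} is a function $f(\x)=\sign(\bv\cdot\x-t)$ on $\R^d$ with
$\|\bv\|_2=1$. It is \emph{homogeneous} if $t=0$. Its \emph{bias} is the
probability of its rarer value under the standard Gaussian $\cN^d$. We write
$\cH_d$ for the class of all halfspaces and $\cH_{d,\gamma}$ for those of bias at
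least $\gamma$.

\begin{definition}[Gaussian Massart Instances, see \cite{MN06}]
For $\eta\in[0,1/2)$ and $\gamma\in[0,1/2]$, the family $\cD_{\eta,\gamma}$
consists of the distributions of $(\x,y)\in\R^d\times\{\pm1\}$ such that
$\x\sim\cN^d$ and, for some target $f\in\cH_{d,\gamma}$, the flip probability
$\eta(\x):=\Pr[y\ne f(\x)\mid\x]$ is at most $\eta$ everywhere. We write
$\beta:=1-2\eta$.
\end{definition}

Homogeneous targets can be learned to excess error $\eps$ in time
$\poly(d,1/\eps,1/\beta)$ \cite{DKTZ20}. For general targets and constant
$\eta$, the work \cite{DKKTZ22} gives an algorithm with complexity
$d^{O(\log(1/\max\{\gamma,\eps\}))}\poly(1/\eps)$ and a matching lower bound in
the Statistical Query (SQ) model of \cite{Kea98}.

\paragraph{Testable Learning}
These algorithms promise nothing when the data come from outside
$\cD_{\eta,\gamma}$. A tester-learner may reject such data, but it must be
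accurate whenever it accepts. Let $\err_D(h):=\Pr_{(\x,y)\sim D}[h(\x)\ne y]$.

\begin{definition}[Testable Learning \cite{RV23,GKSV25}]\label{def:testable}
Consider an algorithm that receives $\eps,\delta$ and i.i.d.\ samples from an
arbitrary distribution $D$ on $\R^d\times\{\pm1\}$, and either rejects or accepts
with a hypothesis $h:\R^d\to\{\pm1\}$. It \emph{testably learns} a class $\cH$
with respect to a family $\cD$ if:
\begin{enumerate}[nosep]
\item (Soundness) For every $D$, the probability that it accepts with
$\err_D(h)>\opt+\eps$ is at most $\delta$, where $\opt:=\inf_{f\in\cH}\err_D(f)$.
\item (Completeness) For every $D\in\cD$, it rejects with probability at most $\delta$.
\end{enumerate}
\end{definition}

Goel, Klivans, Stavropoulos and Vasilyan \cite{GKSV25} obtained a
polynomial-time tester-learner for homogeneous halfspaces and constant $\beta$.
Diakonikolas, Iakovidis, Kane and Liu \cite{DIKL26} then testably learned
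$\cH_{d,\gamma}$ with respect to $\cD_{\eta,\gamma}$ with complexity
\begin{equation}\label{eq:old}
d^{\widetilde O(\beta^{-2})\log^3(1/\max\{\gamma,\eps\})}\,\poly(1/\eps).
\end{equation}
To our knowledge this is the best bound to date. They conjectured an
approximation result that would reduce $\log^3$ to $\log$ for constant $\beta$.

Two SQ lower bounds are known: $d^{\Omega(\log(1/\gamma))}$ for constant $\eta$
and $\gamma>\eps$ \cite{DKKTZ22}, and $d^{\Omega(1/\beta^2)}$ for constant
$\gamma$ and $\beta>\eps$ \cite{DIKL26}. Even granting the conjecture, they do
not tell us whether the two exponents add or multiply, or what happens when
$\eta$ is small. This leaves the following question.
\begin{center}
\emph{How does the exponent of $d$ in testable Massart learning depend\\
jointly on the noise rate, the bias and the accuracy?}
\end{center}
We answer it up to a universal constant factor, with the lower bound in the SQ
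model.

\subsection{Our Results}

Throughout, $d\ge2$ and $\eps,\delta\in(0,1/2)$. Define
\begin{equation}\label{eq:k}
\bg:=\max\{\gamma,\eps/\beta\},\qquad R:=\log(e+\eta/\bg),\qquad
k=k(\eta,\gamma,\eps):=\frac{R}{\max\{\beta,\eps\}^2}.
\end{equation}
All constants hidden in $O(\cdot)$, $\Omega(\cdot)$ and $\poly(\cdot)$ are
universal.

\begin{theorem}[Testable Learning with the Optimal Exponent]\label{thm:upper}
There is an algorithm that, given $\eta\in[0,1/2)$, $\gamma\in[0,1/2]$, $\eps$
and $\delta$, testably learns the class $\cH_d$ of all halfspaces with respect to
$\cD_{\eta,\gamma}$. It draws
\[
N=d^{O(k)}\,\poly(1/\eps)\log(1/\delta)
\]
samples and takes $\poly(N)$ time. If $\eps\le\beta$, its hypothesis is a
halfspace.
\end{theorem}

\begin{theorem}[Matching SQ Lower Bound]\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Let
$\eta\in[0,1/2)$ and $\gamma\in(0,1/2]$, and suppose that $k\ge C$, $d\ge k^C$
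and $d^k\ge\eps^{-C}$. Every SQ algorithm that testably learns $\cH_{d,\gamma}$
with respect to $\cD_{\eta,\gamma}$, with $\delta=1/3$, makes at least
$2^{c\sqrt d}$ queries or a query of tolerance at most $d^{-ck}$.
\end{theorem}

If $k<C$ or $d^k<\eps^{-C}$, our algorithm already runs in time
$\poly(d/\eps)$. The lower bound holds even if completeness is required only
for random classification noise, that is, $\eta(\x)\equiv\eta$. We point out
four consequences.
\begin{itemize}[itemsep=1pt]
\item For constant $\eta\in(0,1/2)$, we have
$k=\Theta(\log(1/\max\{\gamma,\eps\}))$. This is the exponent of non-testable
learning.
\item For $\eta\ge1/4$ and $\eps\le\beta\gamma$, we have
$k=\Theta(\log(1/\gamma)/\beta^2)$. So the exponents of the two earlier lower
bounds multiply.
\item For $\eta\le1/4$, we have $k=\Theta(\log(e+\eta/\max\{\gamma,\eps\}))$. In
particular, the running time is polynomial when $\eta=O(\gamma)$, however small
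$\gamma$ is.
\item Our output is certified against every halfspace, while the guarantee
behind \eqref{eq:old} covers competitors in $\cH_{d,\gamma}$. The lower bound
applies to the weaker guarantee.
\end{itemize}

The approximation result conjectured in \cite{DIKL26} is that degree $O(t^2)$
suffices to sandwich a threshold at $t$ with constant relative error. Their
bound for relative error $\alpha$ is $O((1+|t|)^6\log^2(1/\alpha)/\alpha^2)$. We
find the optimal degree in both parameters.

\begin{theorem}[Optimal Multiplicative Sandwiching]\label{thm:sandwich}
Let $t\in\R$ and $\alpha\in(0,1)$. The least $\ell$ for which there are
polynomials $p_\pm$ of degree at most $\ell$ with
$p_-(u)\le\Ind(u\ge t)\le p_+(u)$ on $\R$ and
\[
\E_{u\sim\cN}[p_+(u)-p_-(u)]\le\alpha\,\Pr_{u\sim\cN}[u\ge|t|]
\]
is $\Theta((1+|t|)^2/\alpha^2)$.
\end{theorem}

\paragraph{Implication for Unknown Noise Rate and Bias}
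The soundness guarantee of Theorem~\ref{thm:upper} does not involve $\eta$ or
$\gamma$. One can therefore search over both and obtain the same exponent without
knowing either (Appendix~\ref{app:unknown}).

\subsection{Technical Overview}

We learn a candidate $h(\x)=\sign(\w\cdot\x-\tau)$, cut $\R^d$ into thin slices
along $\w$, and run two spectral tests in each slice. One compares all examples
with the Gaussian. The other compares the mistakes of $h$ with $\eta$ times the
Gaussian.

Within a slice, a competitor $f$ disagrees with $h$ on what is essentially a
halfspace with some threshold $s$. The tests certify that $h$ gains at least
$G(s)$ over $f$ there, where $G$ is defined by the best sandwiching polynomials.
With degree $O(k)$ we show that
\[
G(s)\ge \frac{\beta}{13}\Ind(s\le1)-\frac{\beta\bg}{1000(1+s^2)}.
\]
Suppose that the normals of $f$ and $h$ form an angle $\theta$. Next to the
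boundary of $h$ there is always a band of width $\sin\theta$ on which $s\le1$.
This band has mass $\Omega(\sin\theta)$ times the bias of $h$. The negative term
integrates to a small multiple of $\beta\bg\sin\theta$. The gain and the loss
thus scale with the angle in the same way, and neither estimate involves the
bias of $f$.

The sandwiching polynomials come from the Chebyshev--Markov--Stieltjes
construction. Their expected gap is the Christoffel function, which is
$O(e^{-t^2/2}/\sqrt n)$ at degree $2n\ge t^2$.

For small $\eta$, the learner of \cite{DKKTZ22} is itself too slow for
Theorem~\ref{thm:upper}. We observe that noise moves each Hermite moment tensor
of the labels by at most $2\eta$. For a target with a large threshold, the tensor
of order $j$ has norm at least $2^j\gamma$. So order $O(\log(e+\eta/\gamma))$
reveals a direction correlated with the target. Rejection sampling along this
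direction reduces the problem to constant bias.

For the lower bound we start from a halfspace of bias $\gamma$ with random
classification noise. It beats the best constant by only $\beta\gamma$. We then
perturb the labels by a wave of frequency $\omega$ along a hidden direction.
After a small correction, the wave is orthogonal to polynomials of degree up to a
constant times $\omega^2$. It still shifts the mean label beyond a threshold $t$
by about $(1+t)/\omega$. Taking $t\approx\sqrt{\log(1/\gamma)}$ and
$\omega\approx(1+t)/\beta$ hides a better halfspace from all moments of degree
about $\log(1/\gamma)/\beta^2$.

\subsection{Comparison to Prior Techniques}

The plan of learning first and then running spectral tests in slices is due to
\cite{GKSV25}. The idea of analyzing such tests by multiplicative sandwiching is
due to \cite{DIKL26}, which is the closest work to ours. Our integral estimate
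replaces their case analysis over angles and removes their restriction on the
competitor. Our noise test may also discard a few points, as in the outlier
removal of \cite{GSSV24}. As a result the candidate only needs to be
$O(\eps)$-close to the target, which matters for small $\eta$.

The upper bound in Theorem~\ref{thm:sandwich} combines two classical tools: the
Chebyshev--Markov--Stieltjes polynomials \cite{Akh65,Sze75} and the order of the
Gaussian Christoffel function (see \cite{LL01}). We include short proofs of both
and claim neither as new. The classical moment problem was applied to bounded
independence in \cite{BGP12}. Christoffel functions appear in \cite{Li26} in the
study of sum-of-squares barriers for robust halfspace learning.

Our learner uses \cite{DKKTZ22} as a black box, and that paper also flattens
moment tensors. Localization by rejection sampling comes from \cite{DKS18}, and
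it was used to make halfspaces nearly homogeneous in \cite{DKLZ24}. For random
classification noise with $\eta=O(\gamma)$, \cite{MMV26} note that the mean of
the rare class recovers the target direction.

Our lower bound uses the correlation method of \cite{FGR13,DKS17} and $L^1$
duality as in \cite{DKPZ21,DKKTZ22}. Hiding a competitor inside an instance with
random classification noise follows \cite{GKSV25,DIKL26}, and periodic labels
appear in the hardness result of \cite{DKR23}. What we add is a witness that is
sharp relative to the tail probability, which gives the product of exponents.

Finally, \cite{DIKM26} give tester-learners with error $(1+c)\opt+\eps$ and
exponent $\poly(1/c)$ under more general marginals. When $\opt$ is a constant,
reaching $\opt+\eps$ in that way costs exponent $\poly(1/\eps)$.

\section{Preliminaries}

Logarithms are natural unless marked otherwise, $\sign(0)=1$, and running times
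count operations on real numbers. The letter $u$ denotes a standard normal
variable, $\phi$ its density, and $Q(t):=\Pr[u\ge t]$. A halfspace with threshold
$t$ has bias $Q(|t|)$. Norms $\|\cdot\|_q$ and expectations of univariate
functions refer to the standard Gaussian. We write $He_j$ for the orthonormal
Hermite polynomials, and $He_\nu(\x):=\prod_iHe_{\nu_i}(x_i)$ for a multi-index
$\nu$. The symbols $\hE$, $\hP$ and $\herr$ refer to the empirical distribution
of a sample. Appendix~\ref{app:facts} lists the standard facts we use.

\section{Algorithm Description and Analysis}\label{sec:alg}

We treat the main case $\eps\le\beta$ here. If $\eps>\beta$, then
$k=\Theta(1/\eps^2)$ and polynomial regression suffices
(Lemma~\ref{lem:agnostic}).

\begin{center}
\fbox{\parbox{0.95\linewidth}{
\textbf{Algorithm 1: Tester-learner for general Massart halfspaces.}

\textbf{Input:} $\eta$, $\gamma$, $\eps\le\beta$, and sample access to $D$.\quad
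\textbf{Output:} \emph{Reject}, or \emph{Accept} and a halfspace.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Set $n=\lceil10^7R/\beta^2\rceil$, $m=\lceil40/\eps\rceil$,
$\xi=\eps/(40(m+1))$ and $N_0=\lceil C(m+1)(3d)^{2n}/\xi^2\rceil$, for a large
universal constant $C$.
\item Obtain $h(\x)=\sign(\w\cdot\x-\tau)$ from the learner of
Lemma~\ref{lem:learner}.
\item \textbf{Bias test:} \emph{Reject} if $Q(|\tau|)<\gamma-\eps$.
\item Cut $\R$ into $m$ intervals of equal Gaussian mass, and cut once more at
$\tau$. Each cut point belongs to the interval on its right. For each resulting
interval $I$, let $\pi_I$ be its Gaussian mass and $S_I=\{\x:\w\cdot\x\in I\}$
its slice.
\item Draw $N_0$ fresh examples. Let $H(\x)$ be the vector of all $He_\nu$ with
$|\nu|\le n$, evaluated at the $d-1$ coordinates of $\x$ along an orthonormal
basis of $\w^\perp$.
\item \textbf{Moment test:} \emph{Reject} if
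$\|\hE[\Ind_{S_I}HH^\top]-\pi_I\Id\|_{\mathrm{op}}>\xi$ for some $I$.
\item \textbf{Noise test:} For weights $a\in[0,1]^{N_0}$, one per example, let
$F(a)$ be the largest of the numbers
\[
\hE[(1-a)\Ind(y\ne h(\x))]-\frac\eps8,\qquad
\lambda_{\max}\big(\hE[a\Ind_{S_I}HH^\top]\big)-\eta\pi_I-\xi\quad(\text{all }I).
\]
Find $a$ with $F(a)\le\min F+\xi/2$. \emph{Reject} if $F(a)>0$.
\item \emph{Accept} and return $h$.
\end{enumerate}}}
\end{center}

\paragraph{Parameter Description}
The degree is $n=O(k)$. There are at most $m+1$ slices, each has Gaussian mass at
most $1/m$, and $h$ is constant on each. The weights $a$ are a fractional guess
of which labels were flipped. The function $F$ is convex, and it is $2$-Lipschitz
once the moment test has passed. Projected subgradient descent therefore finds
$a$ in $O(N_0/\xi^2)$ steps, each of which computes top eigenvectors. In total
the algorithm uses $d^{O(k)}\poly(1/\eps)$ samples and time.

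\subsection{Proof of Correctness}

\begin{proposition}[Completeness]\label{prop:complete}
If $D\in\cD_{\eta,\gamma}$, then Algorithm 1 accepts with probability at least
$0.9$.
\end{proposition}

This is proved in Appendix~\ref{app:complete}. Soundness is a deterministic
statement about the sample.

\begin{proposition}[Soundness against All Halfspaces]\label{prop:sound}
If Algorithm 1 accepts, then $\herr(h)\le\herr(f)+\eps/2$ for every $f\in\cH_d$.
\end{proposition}

We first describe what the tests certify in one slice. Define
\[
U(s):=\inf\{\E[q]:\ \deg q\le2n,\ q(u)\ge\Ind(u\ge s)\text{ on }\R\},\qquad
L(s):=1-U(-s).
\]
Both functions are nonincreasing, and $0\le L\le Q\le U\le1$. We give both the
value $1$ at $-\infty$ and $0$ at $+\infty$.

\begin{lemma}[Certified Tail Bounds]\label{lem:tails}
Suppose that Algorithm 1 accepts. For every interval $I$, unit vector
$\bb\perp\w$ and $s\in[-\infty,\infty]$,
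\[
\hP[\x\in S_I,\ \bb\cdot\x>s]\ge\pi_IL(s)-2\xi,\qquad
\hE[a\Ind_{S_I}\Ind(\bb\cdot\x\ge s)]\le\eta\pi_IU(s)+\xi.
\]
\end{lemma}

\begin{proof}
A nonnegative univariate polynomial $q$ of degree at most $2n$ is a sum of
squares. Hence $q(\bb\cdot\x)=\sum_j(\mathbf c_j\cdot H(\x))^2$ with
$\sum_j\|\mathbf c_j\|_2^2=\E[q]$. The moment and noise tests give
\[
\hE[\Ind_{S_I}q(\bb\cdot\x)]\le(\pi_I+\xi)\E[q],\qquad
\hE[a\Ind_{S_I}q(\bb\cdot\x)]\le(\eta\pi_I+\xi)\E[q].
\]
Taking the infimum over $q$ in the second inequality proves the second claim.
The first inequality, applied to $-\bb$ and $-s$, gives
$\hP[\x\in S_I,\ \bb\cdot\x\le s]\le\pi_IU(-s)+\xi$. Subtract this from
$\hP[\x\in S_I]\ge\pi_I-\xi$, which the moment test gives because one entry of
$H$ is the constant $1$.
\end{proof}

The certified advantage of $h$ at threshold $s$ is $G(s):=L(s)-2\eta U(s)$. The
next lemma explains the choice of $n$.

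\begin{lemma}[Advantage in a Slice]\label{lem:G}
For every $s\in\R$,
\[
G(s)\ge\frac{\beta}{13}\Ind(s\le1)-\frac{\beta\bg}{1000(1+s^2)}.
\]
\end{lemma}

\begin{proof}
Let $\Delta(s):=U(s)-L(s)=U(s)+U(-s)-1$. Then
\begin{equation}\label{eq:G}
G=\beta U-\Delta=\beta L-2\eta\Delta.
\end{equation}
If $p_\pm$ sandwich $\Ind(u\ge s)$, then $p_+(u)$ and $1-p_-(-u)$ are feasible
for $U(s)$ and $U(-s)$, the latter by continuity. So Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:Delta}
\Delta(s)\le\frac{50e^{-s^2/2}}{\sqrt n}\le\frac{126(1+|s|)}{\sqrt n}Q(|s|)
\qquad\text{for }s^2\le2n.
\end{equation}
Put $T:=6\sqrt R\ge6$, so that $\sqrt n\ge504T/\beta$. For $|s|\le T$,
\eqref{eq:Delta} gives $\Delta(s)\le\beta Q(|s|)/2$, and so
$G(s)\ge\beta Q(s)/2$. Since $Q(1)/2>1/13$, the lemma holds for such $s$.

For $|s|>T$ we claim that
\begin{equation}\label{eq:far}
(1+s^2)\Delta(s)\le\beta e^{-T^2/4}=\beta e^{-9R}.
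\end{equation}
If $s^2\le2n$, this follows from $\Delta(s)\le(\beta/4)e^{-s^2/2}$ and
$1+s^2\le4e^{s^2/4}$. If $s^2>2n$, use
$\Delta(s)\le U(|s|)\le\E[(u/s)^{2n}]\le(n/s^2)^n$. Since $n\ge10^7$,
\[
(1+s^2)\Delta(s)\le2n(n/s^2)^{n-1}\le4n2^{-n}\le n^{-1/2}e^{-n/4}\le\beta e^{-T^2/4}.
\]

For $s<-T$, \eqref{eq:G} and \eqref{eq:far} give
$G(s)\ge\beta/2-\beta e^{-9}\ge\beta/13$. For $s>T$ they give
$(1+s^2)G(s)\ge-2\eta\beta e^{-9R}$. This is at least $-\beta\bg/1000$, because
$\eta e^{-R}\le\bg$ and $2e^{-8R}\le2e^{-8}<1/1000$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Let $f(\x)=\sign(\bv\cdot\x-t)$. We may assume that $\bv\ne\pm\w$: lowering $t$
slightly and then perturbing $\bv$ leaves $f$ unchanged on the sample. Write
$\bv=\w\cos\theta+\bb\sin\theta$, where $\bb\perp\w$ is a unit vector and
$\sigma:=\sin\theta>0$. Define
\[
s(z):=\frac{t-z\cos\theta}{\sigma},\qquad
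r(z):=\begin{cases}s(z),&z<\tau,\\-s(z),&z\ge\tau.\end{cases}
\]
Then $f(\x)=1$ exactly when $\bb\cdot\x\ge s(\w\cdot\x)$. Let
$A:=\{\x:f(\x)\ne h(\x)\}$.

\medskip\noindent\textbf{Step 1: Reduction to a Gaussian integral.}
Let $r_I^-$ and $r_I^+$ be the infimum and supremum of $r$ on $I$. Put
$\bb_I=\bb$ if $I$ lies to the left of $\tau$, and $\bb_I=-\bb$ otherwise. Inside
$S_I$,
\[
\{\bb_I\cdot\x>r_I^+\}\subseteq A\subseteq\{\bb_I\cdot\x\ge r_I^-\}.
\]
The noise test gives $\hP[\x\in A,\ y\ne h(\x)]\le\hE[a\Ind_A]+\eps/8$. By
Lemma~\ref{lem:tails},
\begin{align*}
\herr(f)-\herr(h)&=\hP[\x\in A]-2\hP[\x\in A,\ y\ne h(\x)]\\
&\ge\sum_I\pi_I\big(L(r_I^+)-2\eta U(r_I^-)\big)-4(m+1)\xi-\eps/4.
\end{align*}
On each side of $\tau$ the function $r$ is affine. So on each side the sum of
$L(r_I^-)-L(r_I^+)$ telescopes to at most $1$, and the same holds for $U$. As
$\pi_I\le1/m$, the sum in the display is at least $\E_{z\sim\cN}[G(r(z))]-4/m$.
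Our choice of $m$ and $\xi$ now gives
\begin{equation}\label{eq:step1}
\herr(f)-\herr(h)\ge\E_{z\sim\cN}[G(r(z))]-0.45\eps.
\end{equation}

\noindent\textbf{Step 2: The gain.}
The slope of $s$ is at most $1/\sigma$ in absolute value. If $s(\tau)\le0$, then
$r\le1$ on $(\tau-\sigma,\tau)$. Otherwise $r\le1$ on $(\tau,\tau+\sigma)$. In
either case, since $\phi$ is even and decreases on $[0,\infty)$,
Fact~\ref{fact:tail} gives
\[
\Pr[r(z)\le1]\ge\int_{|\tau|}^{|\tau|+\sigma}\phi
\ge\sigma\big(Q(|\tau|)-Q(|\tau|+1)\big)\ge\frac{\sigma Q(|\tau|)}3.
\]

\noindent\textbf{Step 3: The loss.}
We have $\E[1/(1+r(z)^2)]\le2\sigma$. This is trivial if $\sigma\ge1/2$.
Otherwise $|\cos\theta|\ge\sqrt3/2$, and a change of variables bounds the
expectation by $\pi\phi(0)\sigma/|\cos\theta|\le2\sigma$.

\medskip
The bias test ensures that
$\beta\bg=\max\{\beta\gamma,\eps\}\le\beta Q(|\tau|)+\eps$. Steps 2 and 3 and
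Lemma~\ref{lem:G} therefore give
\[
\E[G(r(z))]\ge\sigma\Big(\frac{\beta Q(|\tau|)}{39}-\frac{\beta\bg}{500}\Big)
\ge-\frac{\eps}{500}.
\]
Together with \eqref{eq:step1}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\eps\le\beta$. Halfspaces have VC dimension $d+1$. So with
probability $0.9$, the empirical error of every halfspace is within $\eps/4$ of
its true error. Propositions~\ref{prop:complete} and~\ref{prop:sound} then give
the theorem for $\delta=0.1$. For $\eps>\beta$, Lemma~\ref{lem:agnostic} does the
same.

For general $\delta$, make $O(\log(1/\delta))$ independent runs with accuracy
$\eps/2$, which changes $k$ by a constant factor. Accept if at least half of the
runs accept. In that case return the accepted hypothesis that does best on
$O(\log(1/\delta)/\eps^2)$ fresh examples. Completeness follows from Hoeffding's
inequality. For any $D$, with probability $1-\delta$, fewer than half of the runs
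accept with error above $\opt+\eps/2$, and all validation errors are accurate to
$\eps/4$. This gives soundness.
\end{proof}

\section{Conclusions}

For Gaussian marginals, the quantity $k$ in \eqref{eq:k} is both the exponent of
an algorithm and the exponent of an SQ lower bound, up to constant factors. The
lower bound concerns SQ algorithms only, and it would be good to derive it from a
lattice assumption. Our hypothesis is a polynomial threshold function when
$\eps$ is large compared with $\beta$, and we do not know whether a halfspace can
be found there at the same cost. We have not addressed the question of
\cite{DIKL26} about non-Gaussian marginals.

\begin{thebibliography}{DKKTZ22}\small
\bibitem[Akh65]{Akh65} N.~I. Akhiezer. \emph{The Classical Moment Problem}.
Oliver and Boyd, 1965.
\bibitem[BGP12]{BGP12} I.~Benjamini, O.~Gurel-Gurevich, R.~Peled. On $k$-wise
independent distributions and Boolean functions. arXiv:1201.3261, 2012.
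\bibitem[DIKL26]{DIKL26} I.~Diakonikolas, G.~Iakovidis, D.~M. Kane, S.~Liu.
Testable learning of general halfspaces under Massart noise. arXiv:2602.22300, 2026.
\bibitem[DIKM26]{DIKM26} I.~Diakonikolas, G.~Iakovidis, D.~M. Kane, M.~Ma.
Gaussian partitioning for reliable learning of multi-index models.
arXiv:2611.05264, 2026.
\bibitem[DKKTZ22]{DKKTZ22} I.~Diakonikolas, D.~M. Kane, V.~Kontonis, C.~Tzamos,
N.~Zarifis. Learning general halfspaces with general Massart noise under the
Gaussian distribution. \emph{STOC}, 2022.
\bibitem[DKLZ24]{DKLZ24} I.~Diakonikolas, D.~M. Kane, S.~Liu, N.~Zarifis.
Testable learning of general halfspaces with adversarial label noise.
\emph{COLT}, 2024.
\bibitem[DKPZ21]{DKPZ21} I.~Diakonikolas, D.~M. Kane, T.~Pittas, N.~Zarifis. The
optimality of polynomial regression for agnostic learning under Gaussian
marginals in the SQ model. \emph{COLT}, 2021.
\bibitem[DKR23]{DKR23} I.~Diakonikolas, D.~M. Kane, L.~Ren. Near-optimal
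cryptographic hardness of agnostically learning halfspaces and ReLU regression
under Gaussian marginals. \emph{ICML}, 2023.
\bibitem[DKS17]{DKS17} I.~Diakonikolas, D.~M. Kane, A.~Stewart. Statistical query
lower bounds for robust estimation of high-dimensional Gaussians and Gaussian
mixtures. \emph{FOCS}, 2017.
\bibitem[DKS18]{DKS18} I.~Diakonikolas, D.~M. Kane, A.~Stewart. Learning
geometric concepts with nasty noise. \emph{STOC}, 2018.
\bibitem[DKTZ20]{DKTZ20} I.~Diakonikolas, V.~Kontonis, C.~Tzamos, N.~Zarifis.
Learning halfspaces with Massart noise under structured distributions.
\emph{COLT}, 2020.
\bibitem[FGR+13]{FGR13} V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~Vempala,
Y.~Xiao. Statistical algorithms and a lower bound for detecting planted cliques.
\emph{STOC}, 2013.
\bibitem[GKK23]{GKK23} A.~Gollakota, A.~R. Klivans, P.~K. Kothari. A
moment-matching approach to testable learning and a new characterization of
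Rademacher complexity. \emph{STOC}, 2023.
\bibitem[GKSV25]{GKSV25} S.~Goel, A.~R. Klivans, K.~Stavropoulos, A.~Vasilyan.
Testing noise assumptions of learning algorithms. arXiv:2501.09189, 2025.
\bibitem[GSSV24]{GSSV24} S.~Goel, A.~Shetty, K.~Stavropoulos, A.~Vasilyan.
Tolerant algorithms for learning with arbitrary covariate shift.
\emph{NeurIPS}, 2024.
\bibitem[Kea98]{Kea98} M.~Kearns. Efficient noise-tolerant learning from
statistical queries. \emph{J. ACM}, 1998.
\bibitem[KKMS08]{KKMS08} A.~Kalai, A.~Klivans, Y.~Mansour, R.~Servedio.
Agnostically learning halfspaces. \emph{SIAM J. Comput.}, 2008.
\bibitem[Li26]{Li26} X.~Li. The Christoffel degree of robust halfspace learning:
sum-of-squares barriers and margin tradeoffs. arXiv:2606.17215, 2026.
\bibitem[LL01]{LL01} E.~Levin, D.~S. Lubinsky. \emph{Orthogonal Polynomials for
Exponential Weights}. Springer, 2001.
\bibitem[MMV26]{MMV26} A.~Mazumdar, P.~Mukherjee, H.~Vardhan. Rare-tail
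statistics for learning biased Gaussian halfspaces with label noise.
arXiv:2611.24181, 2026.
\bibitem[MN06]{MN06} P.~Massart, \'E.~N\'ed\'elec. Risk bounds for statistical
learning. \emph{Ann. Statist.}, 2006.
\bibitem[OD14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.
\bibitem[RV23]{RV23} R.~Rubinfeld, A.~Vasilyan. Testing distributional
assumptions of learning algorithms. \emph{STOC}, 2023.
\bibitem[Sze75]{Sze75} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. AMS, 4th
edition, 1975.
\end{thebibliography}

\appendix
\section*{Appendix}
Appendix~\ref{app:facts} collects the results we quote.
Appendix~\ref{app:complete} constructs the learner and proves completeness.
Appendix~\ref{app:sandwich} proves Theorem~\ref{thm:sandwich} and treats the case
$\eps>\beta$. Appendix~\ref{app:sq} proves Theorem~\ref{thm:lower}, and
Appendix~\ref{app:unknown} removes the need to know $\eta$ and $\gamma$.

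\section{Omitted Facts and Preliminaries}\label{app:facts}

\begin{fact}[Gaussian Tails]\label{fact:tail}
For $t\ge0$ we have
$\frac{\phi(t)}{1+t}\le Q(t)\le\frac12e^{-t^2/2}\le\frac32\phi(t)$. Also
$tQ(t)\le\phi(t)$ and $Q(t+1)\le e^{-1/2}Q(t)$.
\end{fact}

\begin{fact}[Hermite Identities, see \cite{Sze75,OD14}]\label{fact:hermite}
Let $\bv,\bv'$ be unit vectors and $0\le\rho<1$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\sqrt{j+1}\,He_{j+1}(t)=tHe_j(t)-\sqrt j\,He_{j-1}(t)$, where $He_{-1}=0$.
\item $\E[\Ind(u\ge t)He_j(u)]=\phi(t)He_{j-1}(t)/\sqrt j$ for $j\ge1$.
\item $\E[e^{i\omega u}He_j(u)]=(i\omega)^je^{-\omega^2/2}/\sqrt{j!}$.
\item $He_j(\bv\cdot\x)=\sum_{|\nu|=j}\sqrt{j!/\nu!}\,\bv^\nu He_\nu(\x)$. Hence
$\E[He_i(\bv\cdot\x)He_j(\bv'\cdot\x)]=\Ind(i=j)(\bv\cdot\bv')^j$.
\item (Mehler) $\sum_{j\ge0}\rho^jHe_j(t)^2=(1-\rho^2)^{-1/2}\exp(t^2\rho/(1+\rho))$.
\end{enumerate}
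\end{fact}

\begin{fact}[Hypercontractivity, see \cite{OD14}]\label{fact:hyper}
A polynomial $p$ of degree at most $\ell$ satisfies
$\|p\|_4\le3^{\ell/2}\|p\|_2$. By H\"older's inequality, it also satisfies
$\|p\|_2\le3^\ell\|p\|_1$.
\end{fact}

\begin{fact}[Massart Learner of \cite{DKKTZ22}; see also
{\cite[Appendix A]{DIKL26}}]\label{fact:learner}
Let $\gamma\in(0,1/2]$ and $0<\zeta<\beta/2$. Given $\eta,\gamma,\zeta$ and
samples from $D\in\cD_{\eta,\gamma}$ with target $f$, one can find a halfspace
$h$ with $\err_D(h)\le\err_D(f)+\zeta$, with probability $0.99$, using
$d^{O(\log(1/(\beta\gamma)))}\poly(1/\zeta)$ samples and time.
\end{fact}

For such $D$ and any $h$, the excess error equals
$\E[(1-2\eta(\x))\Ind(h(\x)\ne f(\x))]$. Therefore
\begin{equation}\label{eq:excess}
\beta\,\Pr[h\ne f]\le\err_D(h)-\err_D(f)\le\Pr[h\ne f].
\end{equation}

\section{Proof of Proposition~\ref{prop:complete}}\label{app:complete}

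\begin{lemma}[Learner with a Noise-Sensitive Exponent]\label{lem:learner}
Let $\eps\le\beta$. There is an algorithm that uses
$d^{O(R+\log(1/\beta))}\poly(1/\eps)$ samples and time and always returns a
halfspace $h$. If $D\in\cD_{\eta,\gamma}$ has target $f$, then
$\Pr_{\cN^d}[h\ne f]\le\eps/20$ with probability at least $0.95$.
\end{lemma}

\begin{proof}
Let $f(\x)=\sign(\bv\cdot\x-t)$, and set
\[
\rho=\beta\eps/100,\qquad\gamma_0=\max\{\gamma,\rho/2\},\qquad
j=\lceil\log_2(4+4\eta/\gamma_0)\rceil,\qquad Z=\sqrt{2\log(2/\rho)}.
\]
Since $\gamma_0\ge\beta^2\bg/200$, we have $j=O(R+\log(1/\beta))$.

We build a list of $O(Z)$ halfspaces. With probability $0.98$, one of them will
disagree with $f$ on mass at most $\rho$. We then estimate all their errors to
within $\rho$, with probability $0.99$, and return the best. By
\eqref{eq:excess}, it disagrees with $f$ on mass at most $3\rho/\beta\le\eps/20$.

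The list is the union of the outputs of three procedures, one for each case
below. A procedure that exceeds its sample or time budget is stopped.

\medskip\noindent\textbf{Case 1: $Q(|t|)<\gamma_0$.}
Then $f$ has bias below $\rho/2$. We list any halfspace of bias $\rho/2$ and its
negation.

\medskip\noindent\textbf{Case 2: $|t|\le3\sqrt j$.}
We apply Fact~\ref{fact:learner} with bias $Q(3\sqrt j)=e^{-O(j)}$ and
$\zeta=\beta\rho$, and use \eqref{eq:excess}.

\medskip\noindent\textbf{Case 3: $Q(|t|)\ge\gamma_0$ and $|t|>3\sqrt j$.}
Here $|t|\le Z$. We first find a unit vector $\bu$ with $|\bu\cdot\bv|\ge2/3$.

Let $\mathbf T(\x)$ be the tensor of order $j$ whose entry at $(i_1,\dots,i_j)$
is $\sqrt{\nu!/j!}\,He_\nu(\x)$, where $\nu$ records how often each index occurs.
Then $\E\|\mathbf T\|_F^2\le d^j$. By Bessel's inequality,
$\|\E[\psi\mathbf T]\|_F\le\|\psi\|_2$ for every $\psi\in L^2(\cN^d)$. By
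Fact~\ref{fact:hermite}(ii) and (iv),
\[
\E[f\,\mathbf T]=c_j\bv^{\otimes j},\qquad c_j=2\phi(t)He_{j-1}(t)/\sqrt j.
\]
Fact~\ref{fact:hermite}(i) and induction give $He_{i+1}(|t|)\ge2He_i(|t|)>0$ for
$0\le i<j$. Also $\phi(t)\ge|t|Q(|t|)\ge3\sqrt j\,\gamma_0$. Hence
\[
|c_j|\ge3\cdot2^j\gamma_0\ge12(\gamma_0+\eta).
\]
Since $|\E[y\mid\x]-f(\x)|\le2\eta$, we have
$\|\E[y\mathbf T]-c_j\bv^{\otimes j}\|_F\le2\eta$. With probability $0.99$, an
average of $O(d^j/\gamma_0^2)$ samples estimates $\E[y\mathbf T]$ to Frobenius
error $2\gamma_0$. The estimate is then $c_j(\bv^{\otimes j}+\mathbf W)$ with
$\|\mathbf W\|_F\le1/6$. Flatten it to a $d\times d^{j-1}$ matrix and let $\bu$
be its top left singular vector. The top singular value, divided by $|c_j|$, is
at least $5/6$ and at most $|\bu\cdot\bv|+1/6$. So $|\bu\cdot\bv|\ge2/3$.

For each integer $\mu$ with $|\mu|\le3Z$, keep each fresh example with
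probability $\exp(-(\bu\cdot\x-2\mu)^2/2)$. The overall probability of keeping an
example is $e^{-\mu^2}/\sqrt2\ge\poly(\rho)$. A kept point has the form
\[
\x=\mu\bu+\mathbf A\x',\qquad \x'\sim\cN^d,\qquad
\mathbf A=\Id-(1-2^{-1/2})\bu\bu^\top.
\]
The selection ignores labels. So $(\x',y)$ is an $\eta$-Massart instance with
target $\sign(\mathbf A\bv\cdot\x'-(t-\mu\,\bu\cdot\bv))$. We apply
Fact~\ref{fact:learner} to it with bias $Q(1)$ and $\zeta=\beta(\rho/2)^{50}$,
and list the result $h_\mu$, written in the coordinates $\x$.

Now let $\mu$ be the integer nearest to $t/(\bu\cdot\bv)$. It lies in the range
we tried. We have $|t-\mu\,\bu\cdot\bv|\le1/2$ and
$\|\mathbf A\bv\|_2\ge2^{-1/2}$, so the new target has bias at least $Q(1)$. With
probability $0.99$, $h_\mu$ then disagrees with $f$ on mass at most
$(\rho/2)^{50}$ under the law of the kept points. Every point with
$|\bu\cdot\x|\le Z$ is kept with probability at least
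$e^{-49Z^2/2}=(\rho/2)^{49}$. Hence
$\Pr_{\cN^d}[h_\mu\ne f]\le\rho/2+2Q(Z)\le\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Condition on an $h$ with $\Pr[h\ne f]\le\eps/20$, where $f$ is the target. The
bias of $h$ is at least $\gamma-\eps/20$, so the bias test passes.

Give each example the weight $a^*=\Ind(y\ne f(\x))$. Under $\cN^d$, the vector
$H(\x)$ is independent of $\w\cdot\x$. Therefore
\[
\E[\Ind_{S_I}HH^\top]=\pi_I\Id,\qquad
\E[a^*\Ind_{S_I}HH^\top]=\E[\eta(\x)\Ind_{S_I}HH^\top]\preceq\eta\pi_I\Id.
\]
There are at most $2(m+1)$ such matrices, each with at most $d^{2n}$ entries. By
Fact~\ref{fact:hyper}, the empirical estimate of each entry has variance at most
$9^n/N_0$. Apply Markov's inequality to the sum of all squared errors. With
probability $0.99$, every empirical matrix is within $\xi/2$ of its mean in
Frobenius norm, and so the moment test passes.

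Next, $(1-a^*)\Ind(y\ne h(\x))\le\Ind(f(\x)\ne h(\x))$. By Chebyshev's
inequality, the right side has empirical mean at most $\eps/10\le\eps/8-\xi/2$
with probability $0.99$. On these two events $F(a^*)\le-\xi/2$, so the noise test
passes. The total failure probability is at most $0.07$.
\end{proof}

\section{Optimal Multiplicative Sandwiching Polynomials}\label{app:sandwich}

\subsection{The Upper Bound}

For $n\ge1$ let $K_n(t):=\sum_{j=0}^nHe_j(t)^2$. Its reciprocal is the
Christoffel function.

\begin{lemma}[Chebyshev--Markov--Stieltjes]\label{lem:cms}
For every $t$ there are polynomials $p_\pm$ of degree at most $2n$ with
$p_-(u)\le\Ind(u\ge t)\le p_+(u)$ on $\R$ and $\E[p_+-p_-]=1/K_n(t)$.
\end{lemma}

\begin{proof}
Let $P(u):=\sum_{j\le n}He_j(t)He_j(u)/K_n(t)$. Then $P(t)=1$, and
$\E[Pq]=q(t)/K_n(t)$ whenever $\deg q\le n$. In particular $\E[P^2]=1/K_n(t)$.

Let $z_1,\dots,z_r$ be the points where $P$ changes sign. If $r\le n-2$, then
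$q(u)=(u-t)^2\prod_i(u-z_i)$ gives $\E[Pq]=0$. This is impossible, because $Pq$
is a nonzero polynomial of constant sign. So $r\ge n-1\ge\deg P-1$. Since $r$ and
$\deg P$ have the same parity, $r=\deg P$.

Let $p_+$ be the interpolating polynomial of degree at most $2r$ with
\[
p_+(t)=1,\qquad p_+(z_i)=\Ind(z_i>t),\qquad p_+'(z_i)=0.
\]
We claim that $p_+(u)\ge\Ind(u\ge t)$. If no $z_i$ is below $t$, then
$p_+\equiv1$. Otherwise $p_+$ is nonconstant. Consider the $r$ gaps between
consecutive points of $\{t,z_1,\dots,z_r\}$. By Rolle's theorem, $p_+'$ vanishes
inside each gap except possibly the one ending at $t$. Together with the $z_i$,
this gives $2r-1$ distinct zeros. They are therefore all the zeros of $p_+'$, and
they are simple.

The $z_i$ alternate with the Rolle points, and $p_+$ increases on the gap ending
at $t$. So the $z_i$ are exactly the local minima of $p_+$, and they include the
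outermost critical points. It follows that $p_+\ge0$ on $\R$ and $p_+\ge1$ on
$[t,\infty)$.

Put $p_-:=p_+-P^2$. The polynomial $1-p_-$ has degree at most $2r$ and equals $1$
at $t$. At each $z_i$ it has value $\Ind(z_i<t)$ and derivative $0$. The mirror
image of the argument above gives $1-p_-(u)\ge\Ind(u\le t)$.
\end{proof}

\begin{lemma}[Size of the Gap]\label{lem:gap}
If $t^2\le2n$, the polynomials of Lemma~\ref{lem:cms} satisfy
\[
\E[p_+-p_-]\le\frac{50e^{-t^2/2}}{\sqrt n}\le\frac{126(1+|t|)}{\sqrt n}Q(|t|).
\]
\end{lemma}

\begin{proof}
Let $M(\cdot)$ denote the series in Fact~\ref{fact:hermite}(v), and take
$\rho=e^{-2/n}$. The function $a\mapsto e^{-a}/(1+e^{-a})$ is $\frac14$-Lipschitz
and equals $\frac12$ at $0$. Hence
\[
\frac{M(\rho)}{M(\rho^2)}\le\sqrt{1+\rho^2}\,e^{t^2/(2n)}\le\sqrt2\,e,\qquad
M(\rho^2)\ge\sqrt{n/8}\;e^{t^2/2-t^2/n}\ge\sqrt{n/8}\;e^{t^2/2-2}.
\]
The terms of $M(\rho^2)$ with $j>n$ sum to at most
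$\rho^nM(\rho)\le(\sqrt2/e)M(\rho^2)$. So
\[
K_n(t)\ge(1-\sqrt2/e)M(\rho^2)\ge\sqrt n\,e^{t^2/2}/50.
\]
The second inequality of the lemma follows from Fact~\ref{fact:tail}.
\end{proof}

\subsection{The Lower Bound}

Call $g:\R\to[-1,1]$ an \emph{$\ell$-witness} if $\E[gp]=0$ for every polynomial
$p$ of degree at most $\ell$.

\begin{lemma}[Witnesses for a Tail]\label{lem:witness}
Let $t\ge0$ and let $\ell\ge0$ be an integer.
\begin{enumerate}[label=(\roman*),nosep]
\item If $0<\alpha\le1/80$ and $\ell\le(1+t)^2/(1600\alpha^2)$, then some
$\ell$-witness $g$ has $\E[g(u)\Ind(u\ge t)]\ge\alpha Q(t)$.
\item If $Q(t)\le9^{-\ell}/4$, then some $\ell$-witness equals $1$ on $[t,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of (i):}
Let $\omega=(1+t)/(10\alpha)$, so that $\omega\ge8(1+t)$ and
$\ell\le\omega^2/16$. Let $\psi(u)=\sin(\omega(u-t))$. By
Fact~\ref{fact:hermite}(iii),
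\[
\sum_{j\le\ell}\E[\psi He_j]^2\le e^{-\omega^2}\sum_{j\le\ell}\frac{\omega^{2j}}{j!}
\le2^\ell e^{-\omega^2}\sum_{j\ge0}\frac{(\omega^2/2)^j}{j!}=2^\ell e^{-\omega^2/2}.
\]
For $\deg p\le\ell$, Cauchy--Schwarz and Fact~\ref{fact:hyper} now give
\[
|\E[\psi p]|\le(3\sqrt2)^\ell e^{-\omega^2/4}\|p\|_1\le e^{-\omega^2/8}\|p\|_1.
\]
By the Hahn--Banach theorem and the duality of $L^1$ and $L^\infty$, there is a
function $\psi_0$ with $|\psi_0|\le e^{-\omega^2/8}$ and
$\E[\psi_0p]=\E[\psi p]$ for all these $p$. So $g:=(\psi-\psi_0)/2$ is an
$\ell$-witness.

Two integrations by parts give
\[
\int_t^\infty\psi\phi=\frac{\phi(t)}{\omega}-\frac1{\omega^2}\int_t^\infty\psi\phi''.
\]
Here $\int_t^\infty|\phi''|\le\int_t^\infty(u^2+1)\phi=t\phi(t)+2Q(t)\le3(1+t)\phi(t)$.
Hence $\int_t^\infty\psi\phi\ge5\phi(t)/(8\omega)$. Also
$\int_t^\infty|\psi_0|\phi\le\frac32e^{-\omega^2/8}\phi(t)\le\phi(t)/(8\omega)$,
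because $\omega\ge8$. Finally, Fact~\ref{fact:tail} gives
$(1+t)Q(t)\le\frac52\phi(t)$. Therefore
\[
\E[g(u)\Ind(u\ge t)]\ge\frac{\phi(t)}{4\omega}\ge\frac{(1+t)Q(t)}{10\omega}=\alpha Q(t).
\]

\noindent\textbf{Proof of (ii):}
For $\deg p\le\ell$, Cauchy--Schwarz and Fact~\ref{fact:hyper} give
$\E[|p|\Ind(u\ge t)]\le3^\ell\sqrt{Q(t)}\,\|p\|_1\le\|p\|_1/2$. Thus
$|\E[p\Ind(u\ge t)]|\le\E[|p|\Ind(u<t)]$. The Hahn--Banach theorem in
$L^1((-\infty,t),\phi)$ gives $\psi_0$ with $|\psi_0|\le1$ and
$\E[\psi_0p\Ind(u<t)]=\E[p\Ind(u\ge t)]$ for all these $p$. Let $g=-\psi_0$ on
$(-\infty,t)$ and $g=1$ on $[t,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
For the upper bound, use Lemma~\ref{lem:gap} with
$n=\lceil(126(1+|t|)/\alpha)^2\rceil$.

For the lower bound we may assume $t\ge0$, by replacing $p_\pm(u)$ with
$1-p_\mp(-u)$ if necessary. Let $p_\pm$ be a valid pair of degree at most $\ell$.
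Every $\ell$-witness $g$ satisfies
\[
\E[g\,\Ind(u\ge t)]=\E[g\,(\Ind(u\ge t)-p_-)]\le\E[p_+-p_-]\le\alpha Q(t).
\]
If $\alpha\le1/160$, Lemma~\ref{lem:witness}(i) with $2\alpha$ in place of
$\alpha$ forces $\ell>(1+t)^2/(6400\alpha^2)$. If $1/160<\alpha<1$,
Lemma~\ref{lem:witness}(ii) forces $9^{-\ell}/4<Q(t)\le e^{-t^2/2}/2$. Constant
polynomials have gap at least $1$, so also $\ell\ge1$. Together these give
$\ell=\Omega((1+t)^2)$.
\end{proof}

\subsection{The Case of Large Excess Error}

The next lemma is the regression argument of \cite{KKMS08,GKK23}, run with the
polynomials above.

\begin{lemma}\label{lem:agnostic}
The class $\cH_d$ can be testably learned, with $\delta=0.1$, with respect to all
distributions with marginal $\cN^d$, using $d^{O(1/\eps^2)}$ samples and time.
\end{lemma}

\begin{proof}
Let $n=\lceil(200/\eps)^2\rceil$ and draw $d^{Cn}$ examples, for a large constant
$C$. Let $H$ now list the $d$-variate Hermite polynomials of degree at most $n$.
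Reject unless $\hE[HH^\top]\preceq2\Id$. Gaussian data pass with probability
$0.9$, by the variance bound in the proof of Proposition~\ref{prop:complete}.

If the test passes, use linear programming to find the polynomial $p$ of degree
at most $2n$ that minimizes $V:=\hE|p(\x)-\Ind(y=1)|$. Return $h=\sign(p-c)$ for
the empirically best $c$. A uniformly random $c\in(0,1)$ has expected empirical
error at most $V$, so $\herr(h)\le V$.

Every threshold $t$ has a sandwiching pair of degree $2n$ with gap at most
$50/\sqrt n\le\eps/4$. For $t^2\le2n$ this is Lemma~\ref{lem:gap}. For
$t>\sqrt{2n}$, the pair $0$ and $(u/t)^{2n}$ has gap at most $2^{-n}$, and
$t<-\sqrt{2n}$ is symmetric. As $p_+-p_-$ is a sum of squares, the test gives
$\hE[(p_+-p_-)(\bv\cdot\x)]\le\eps/2$ for every unit vector $\bv$. Comparing $p$
with $p_-(\bv\cdot\x)$ shows that $V\le\herr(f)+\eps/2$ for every $f\in\cH_d$.

Polynomial threshold functions of degree $2n$ have VC dimension at most
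$(d+1)^{2n}$. So with probability $0.9$, all their empirical errors are accurate
to $\eps/4$. This gives soundness.
\end{proof}

\section{SQ Lower Bound with the Optimal Exponent}\label{app:sq}

An SQ algorithm accesses $D$ through queries
$\psi:\R^d\times\{\pm1\}\to[-1,1]$. A query of tolerance $\kappa$ returns some
number within $\kappa$ of $\E_D[\psi]$. Definition~\ref{def:testable} must hold
for every valid way of answering.

Let $f_0(\x)=\sign(x_1-\tau)$, where $Q(\tau)=\gamma$. Let
$D_0\in\cD_{\eta,\gamma}$ have target $f_0$ and $\eta(\x)\equiv\eta$. Under
$D_0$, every hypothesis has error at least $\eta$, and
$\Pr[y=1]=\eta+\beta\gamma$. Moreover, $(x_1,y)$ is independent of
$(x_2,\dots,x_d)$.

\begin{lemma}[Hiding a Better Halfspace]\label{lem:hide}
Let $c_1>0$ be a small universal constant, let $k$ exceed a large one, and put
$\ell=\lfloor c_1k\rfloor$. There are an $\ell$-witness $g$ and a function
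$b:\R\times\{\pm1\}\to[-1,1]$ such that the following holds for every unit vector
$\bv\perp\mathbf e_1$. Put $\Psi_\bv(\x,y):=g(\bv\cdot\x)\,b(x_1,y)$. Then
$D_\bv:=(1+\Psi_\bv)D_0$ is a probability distribution, and some
$f\in\cH_{d,\gamma}$ has $\err_{D_\bv}(f)\le\eta-3\eps$.
\end{lemma}

\begin{proof}
For any such $g$ and $b$ we have $|\Psi_\bv|\le1$ and
$\E_{D_0}[\Psi_\bv\mid x_1,y]=0$. So $D_\bv$ is a probability distribution, and
$y$ has the same law as under $D_0$. We will choose $p\in[\gamma,1/2]$ and take
$f(\x)=\sign(\bv\cdot\x-t)$ with $Q(t)=p$. Its error is
$\eta+\beta\gamma-\E_{D_\bv}[y\Ind(\bv\cdot\x\ge t)]$. It therefore suffices to
arrange that
\begin{equation}\label{eq:goal}
\E_{D_\bv}[y\,\Ind(\bv\cdot\x\ge t)]\ge\beta\gamma+3\eps.
\end{equation}
Let $B:=\max\{\beta,\eps\}$, so that $k=R/B^2$.

\medskip\noindent\textbf{Case 1: $B\le1/1280$.}
Take $p=\min\{\bg,1/2\}$. By Fact~\ref{fact:tail},
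$R\le\log(e+1/p)=O((1+t)^2)$. For small $c_1$ we may thus take $g$ from
Lemma~\ref{lem:witness}(i) with $\alpha=16B$. Let
\[
b(x_1,y)=\frac{y}{2(1+\beta yf_0(\x))}.
\]
The density of $D_\bv$ at $(\x,y)$ is the Gaussian density times
$(1+\beta yf_0(\x))/2+yg(\bv\cdot\x)/4$. So the marginal of $\x$ is exactly
$\cN^d$, and $\E[y\mid\x]=\beta f_0(\x)+g(\bv\cdot\x)/2$. The left side of
\eqref{eq:goal} is then at least $(8B-\beta)p\ge7Bp$.

Now $\beta\gamma\le Bp$. Also $\eps\le2Bp$: if $p=1/2$ use $\eps\le B$, and if
$p=\bg$ use $\eps\le\beta\bg$. This proves \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $B>1/1280$.}
Here $R>k/1280^2$ is large, and in particular $\eta>0$. Take
$p=4\bg/\eta=4/(e^R-e)$. Then $p\ge\gamma$. For small $c_1$ and large $k$, we
also have $p\le8e^{-R}\le9^{-\ell}/4$. Take $g$ from Lemma~\ref{lem:witness}(ii)
and $b=-\Ind(y=-1)$.

The distribution $D_\bv$ agrees with $D_0$ on positive examples, and it has no
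negative examples with $\bv\cdot\x\ge t$. So the left side of \eqref{eq:goal}
equals $(\eta+\beta\gamma)p\ge4\bg\ge\beta\gamma+3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\ell$, $g$ and $b$ from Lemma~\ref{lem:hide}, and let
$\kappa=\sqrt2\,d^{-\ell/8}$. For small $c$ and then large $C$, the hypotheses
give $\kappa\le d^{-ck}\le\eps$.

Two independent uniform unit vectors in $\mathbf e_1^\perp$ satisfy
$|\bv\cdot\bv'|>d^{-1/4}$ with probability at most $2e^{-\sqrt d/4}$. By a union
bound, there is a set $\mathcal V$ of $\lfloor e^{\sqrt d/8}\rfloor$ unit vectors
in $\mathbf e_1^\perp$ with $|\bv\cdot\bv'|\le d^{-1/4}$ for all distinct pairs.
For such pairs, Fact~\ref{fact:hermite}(iv) gives
\[
|\E_{D_0}[\Psi_\bv\Psi_{\bv'}]|
=\E[b^2]\,\Big|\sum_{j>\ell}\E[gHe_j]^2(\bv\cdot\bv')^j\Big|
\le d^{-\ell/4}=\kappa^2/2.
\]

Say that a query $\psi$ \emph{detects} $\bv$ if
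$|\E_{D_\bv}[\psi]-\E_{D_0}[\psi]|=|\E_{D_0}[\psi\Psi_\bv]|>\kappa$. Suppose that
$\psi$ detects $J\ge1$ vectors of $\mathcal V$. Sum their functions $\Psi_\bv$
with suitable signs and apply Cauchy--Schwarz. This gives
$J^2\kappa^2<J+J^2\kappa^2/2$, so $J<2/\kappa^2=d^{\ell/4}$.

Suppose that a tester-learner makes at most $q<2^{c\sqrt d}$ queries, all of
tolerance greater than $d^{-ck}$. Run it with the exact answers for $D_0$. It
accepts with probability at least $2/3$. When it accepts with $h$, append the
query $\Ind(h(\x)\ne y)$. For every setting of its random coins, the queries
together detect at most $(q+1)d^{\ell/4}$ vectors. This is less than
$|\mathcal V|/3$, since $\ell\le d^{1/C}$, $d$ is large and $c$ is small. Hence
some $\bv\in\mathcal V$ is detected with probability less than $1/3$.

Now run the algorithm on $D_\bv$, answering with the expectation under $D_0$
whenever that answer is valid. With probability greater than $1/3$, the run is
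the same as before, it accepts, and the appended query does not detect $\bv$. On
this event
\[
\err_{D_\bv}(h)\ge\err_{D_0}(h)-\kappa\ge\eta-\eps,
\]
while $\opt\le\eta-3\eps$ by Lemma~\ref{lem:hide}. This contradicts soundness.
\end{proof}

\section{Learning with Unknown Noise Rate and Bias}\label{app:unknown}

\begin{corollary}
There is an algorithm that is given only $\eps$ and $\delta$ and is sound against
$\cH_d$. For all $\eta,\gamma$ and every $D\in\cD_{\eta,\gamma}$, with
probability at least $1-\delta$ it accepts within time
$d^{O(k(\eta,\gamma,\eps))}\poly(1/\eps,\log(1/\delta))$.
\end{corollary}

\begin{proof}
List the algorithms of Theorem~\ref{thm:upper} for all pairs
$(\eta',\gamma')\in[0,1/2)\times[0,1/2]$ of multiples of $\eps/4$, with exponents
$k(\eta',\gamma',\eps)$. Add the algorithm of Lemma~\ref{lem:agnostic}, with
exponent $1/\eps^2$. The list has $O(1/\eps^2)$ entries. Amplify each to failure
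probability $\delta$ divided by the length of the list. Run them in increasing
order of exponent until one accepts, and reject if none does. Soundness follows
from a union bound.

It remains to find an entry of exponent $O(k(\eta,\gamma,\eps))$ whose
completeness guarantee covers $D$. If $\eps>\beta$, take the added entry.
Otherwise round $\eta$ up and $\gamma$ down to the grid. Then
$D\in\cD_{\eta',\gamma'}$, and the corresponding parameters satisfy
$\beta'\ge\beta/2$, $\bg'\ge\bg/2$ and $\eta'\le\eta+\bg$. Hence
$k(\eta',\gamma',\eps)=O(k(\eta,\gamma,\eps))$.
\end{proof}

\end{document}
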